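# $P$–$V$ criticality and triple points of black holes with Born–Infeld type nonlinear electrodynamics: sharp thresholds in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when charged AdS black holes of Einstein gravity with a nonlinear electrodynamics $\mathcal L(\mathcal F)$ have the van der Waals phase diagram. For $d\ge5$ they have it at every charge if $\mathcal L'\mathcal L'''\le\kappa_d\,\mathcal L''^2$, where $\kappa_d$ is an explicit algebraic number ($\kappa_5\approx4.10$, $\kappa_6\approx5.65$). This covers the exponential, logarithmic and Born–Infeld theories at every coupling. The constants are sharp: the generalized Born–Infeld theories beyond the threshold have a single line of triple points. For this whole family we classify the stable critical points and triple points in all $d\ge4$. For a general Lagrangian we give a necessary and sufficient condition for triple points, and show that the dimensions in which they occur form an initial segment of $4,5,6,\dots$. Finally, we prove the monotonic dependence of $r_c$, $T_c$ and $P_c$ on the nonlinearity parameter that had been observed numerically. The ratio $P_cv_c/T_c$ is monotonic in the exponential theory but, contrary to the earlier conclusion, not in the logarithmic one.

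## I. Introduction

When the cosmological constant is read as a pressure [1], the small/large transition of charged AdS black holes [2] takes the form of a liquid–gas transition [3]. How much of this survives in nonlinear electrodynamics has mostly been examined one model at a time.

Hendi, Panahiyan and Eslam Panah [4] studied the exponential [5] and logarithmic [6] Lagrangians

$$
\mathcal L_{\exp}=\beta^2\big(e^{-\mathcal F/\beta^2}-1\big),\qquad 
\mathcal L_{\log}=-8\beta^2\ln\Big(1+\frac{\mathcal F}{8\beta^2}\Big),\qquad \mathcal F=F_{\mu\nu}F^{\mu\nu}. \tag{1}
$$

From numerical results for the logarithmic model, mainly in $d=5$ and $7$, they concluded that the black holes behave like a van der Waals fluid. They also concluded that $T_c$ and $P_c$ fall, while $r_c$ and $P_cv_c/T_c$ rise, as $\beta$ grows.

For Born–Infeld theory itself, a reentrant transition occurs in $d=4$ [7], while only the van der Waals transition was found for $d\ge5$ [8]. Wang, Wu and Yang [9] derived the thermodynamics of a general $\mathcal L(\mathcal F)$ in $d=4$ and mapped the phases of two models. A triple point was found in four-dimensional Born–Infeld theory when a horizonless phase is counted [10]. Multicritical points have been constructed by tuning several couplings in a power series [11]. More recently, causality has been used to constrain horizon structure [12] and to bound $r_cT_c$ in $d=4$ [13]. To our knowledge, none of these works gives a condition on the Lagrangian that decides the phase structure for all charges and dimensions.

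In this paper we give such conditions. The central quantity is the index

$$
\kappa=\frac{\mathcal L'\mathcal L'''}{\mathcal L''^2},
$$

which equals $1$, $2$ and $3$ for the exponential, logarithmic and Born–Infeld theories. The equation $\kappa=3$ is the known condition for shock-free propagation [14]. Section II proves van der Waals behavior below a threshold $\kappa_d$. Section III treats triple points. Section IV shows that the threshold is sharp and classifies all theories of constant index. Section V deals with the critical values.

We use the action $\frac1{16\pi}\int\sqrt{-g}\,(R-2\Lambda+\mathcal L)$ in $d=n+2\ge4$ dimensions, with $P=-\Lambda/8\pi$. For a radial electric field $E$ one has $\mathcal F=-2E^2$, and the field equation gives

$$
D\equiv-\mathcal L'E=\frac q{r^n}.
$$

Throughout the paper $\mathcal L$ is *admissible*. This means that on the electric branch $0\le E<E_\infty\le\infty$ it is smooth, $\mathcal L=-\mathcal F+O(\mathcal F^2)$, $\mathcal L''\ge0$, and $D\to\infty$ as $E\to E_\infty$. We define

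$$
H=DE-\frac{\mathcal L}4=\int_0^DE\,dD,\qquad u=\frac{2\mathcal F\mathcal L''}{\mathcal L'}\ge0,\qquad s=\frac{d\ln E}{d\ln D}=\frac1{1+u}. \tag{2}
$$

A dot will denote $D\,d/dD$. The energy density is $H/4\pi$, so the static solution is $ds^2=-g\,dt^2+dr^2/g+r^2d\Omega_n^2$ with

$$
g(r)=1+\frac{16\pi Pr^2}{n(n+1)}-\frac{16\pi M}{n\,\omega_nr^{n-1}}+\frac4{n\,r^{n-1}}\int_r^\infty H(q/w^n)\,w^n\,dw . \tag{3}
$$

## II. Extended phase space and $P$–$V$ criticality

The entropy and volume are $S=\omega_nr_+^n/4$ and $V=\omega_nr_+^{n+1}/(n+1)$. We work at fixed $q>0$ and set

$$
y=\frac1x=\frac{r_+}{q^{1/n}},\qquad c=\frac{n(n-1)}{4q^{2/n}},\qquad t=\frac{n\pi T}{q^{1/n}},\qquad p=4\pi P .
$$

On the horizon $D=x^n$, and we write $h(x)=H(x^n)$. By (3), the off-shell Gibbs function $M-TS$ is a positive multiple of

$$
G(y)=\frac{c\,y^{n-1}}{n-1}-\frac{t\,y^n}n+\frac{p\,y^{n+1}}{n+1}+\int_y^\infty h(1/w)\,w^n\,dw. \tag{4}
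$$

It is important that the charge now enters linearly, through $c$, just as temperature and pressure do. We shall use two forms of the derivative:

$$
G'(y)=y^{n}\,[\,p-\Pi(x)\,],\qquad \Pi(x)=tx-cx^2+h(x), \tag{5}
$$

$$
G'(y)=y^{n-2}\,[\,c-ty+py^2-W(y)\,],\qquad W=H/D^{2/n}. \tag{6}
$$

The equation of state is $p=\Pi(x)$. Since $H<DE$, we have $W'(y)<0$, and $W(\infty)=0$. Hence a stationary point with $t,p>0$ is an outermost horizon, because $M$ increases with the radius beyond it.

The equilibrium states are the global minimizers of $G$ on $[0,\infty)$, with $G(0)$ defined as a limit. There are two cases.

* **Case I:** $d\ge5$, or $d=4$ and $E_\infty=\infty$. Then $W(0)=\infty$, and $y=0$ is never a minimizer.
* **Case II:** $d=4$ and $E_\infty<\infty$. Then $W(0)=E_\infty$ and $G'(0)=c-E_\infty$. The state $y=0$ is the horizonless point charge of finite self-energy, which we count as a phase (compare [10]).

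By (6), for bounded $(c,t,p)$ the minimizers stay away from $0$ in Case I. In both cases they stay bounded as long as $p$ also stays away from $0$.

A *triple point* is a value of $(c,t,p)$ with at least three minimizers. A *stable critical point* is one with a minimizer $y>0$ at which $G''=0$. The phase diagram is *van der Waals* if, for all $T,P>0$, the equilibrium state is a unique black hole, except on one smooth increasing curve. That curve runs from $T=P=0$ to the only critical point, and exactly two black holes coexist along it.

Inflection points of isotherms are governed by $\Pi''=2(K-c)$, where

$$
K(x)=\tfrac12h''(x)=\tfrac n2\,x^{n-2}E\,(n-1+ns). \tag{7}
$$

This function is positive and $K(0)=0$. In Case I, $K(\infty)=\infty$. In Case II, if $K$ is eventually monotonic then $K(\infty)=E_\infty$: indeed $s$ then has a limit, and this limit is zero because $E$ is bounded. Differentiating (7) gives

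$$
\frac{xK'}K=\frac{n\,\Delta}{s+A},\qquad \Delta=\dot s+(s+A)(s+B),\qquad A=1-\frac1n,\quad B=1-\frac2n . \tag{8}
$$

**Lemma 1.** *Let $c,t,p$ be real. If $G$ has two minimizers, or a minimizer $y>0$ with $G''(y)=0$, then $c,t,p>0$. In the second situation, $K(1/y)=c$ and $K'(1/y)\ge0$.*

*Proof.* $G$ is bounded below only if $p>0$, or $p=0$ and $t\le0$. If $p\ge0$ and $t\le0$, the bracket in (6) has positive derivative, which excludes both situations. Thus $t,p>0$. If $c\le0$ then $\Pi'>0$, which excludes them again. At a minimizer with $G''=0$ we need $G'''=0$ and $G''''\ge0$. By (5) these are the conditions $K=c$ and $K'\ge0$. ∎

**Theorem 1.** *Let $K$ be strictly increasing. Then there is no triple point. The phase diagram is van der Waals for every charge in Case I, and for $c<E_\infty$ in Case II. For $c\ge E_\infty$ in Case II there is no critical point.*

*Proof.* Three minimizers would give at least four positive zeros of $G'$. By Rolle's theorem, $K=c$ would then have two solutions, which is impossible. If $c\ge K(\infty)$, then $K=c$ has no solution.

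Let $c<K(\infty)$ and $K(x_c)=c$. In Case II, $G'(0)<0$, so $y=0$ is not a minimizer. Write

$$
\Pi'=t-t_s(x),\qquad t_s=2cx-h',\qquad t_s'=2(c-K). \tag{9}
$$

The function $t_s$ rises from $0$ to $t_c=t_s(x_c)$ and then falls to $-\infty$. For $t\ge t_c$, $\Pi$ increases from $0$ to $\infty$, so there is one black hole at each pressure.

For $0<t<t_c$, $\Pi$ has one local maximum $p_+>0$, followed by one local minimum $p_-$. For $\max(0,p_-)<p<p_+$, $G$ has two local minima $y_s<y_l$. At other positive pressures it has one. The difference $G(y_l)-G(y_s)$ has $p$-derivative $(y_l^{n+1}-y_s^{n+1})/(n+1)>0$.

This difference is positive near $p_+$, where $y_l$ merges with the local maximum of $G$. It is negative near the lower end of the interval. There, either $p_->0$ and $y_s$ merges with the local maximum, or $p\to0$ and $G(y_l)\to-\infty$.

Hence there is exactly one coexistence pressure. By the implicit function theorem it is smooth in $T$, with $dP/dT=(S_l-S_s)/(V_l-V_s)>0$. The curve has the stated end points because $p_+\to0$ as $t\to0$, and $p_\pm\to p_c$ as $t\to t_c$. ∎

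We now turn the hypothesis into a bound on the index. From (2),

$$
\dot s=-s^3E\frac{du}{dE},\qquad E\frac{du}{dE}=2u-u^2+\frac{4\mathcal F^2\mathcal L'''}{\mathcal L'}.
$$

Substituting into (8), we obtain

$$
\Delta=s^3\Big[u^2k_d(u)-\frac{4\mathcal F^2\mathcal L'''}{\mathcal L'}\Big], \tag{10}
$$

where $u^2k_d=(1+u)(1+A+Au)(1+B+Bu)-2u+u^2$. Explicitly,

$$
k_d(u)=\frac1{n^2}\Big[(n-1)(n-2)\,u+6(n-1)^2+\frac{3(n-2)(2n-1)}u+\frac{2(n-1)(2n-1)}{u^2}\Big]. \tag{11}
$$

Define

$$
\kappa_d=\inf_{u>0}k_d(u).
$$

For $d=4$, $k_4=\frac32(1+u^{-2})$. For $d\ge5$, $k_d$ is strictly convex and diverges at both ends. Its minimum is at the positive root of

$$
(n-1)(n-2)u^3=3(n-2)(2n-1)u+4(n-1)(2n-1).
$$

Since $A$ and $B$ increase with $n$, $\kappa_d$ is strictly increasing in $d$.

| $d$ | 4 | 5 | 6 | 7 | $\infty$ |
|---|---|---|---|---|---|
| $\kappa_d$ | $3/2$ | $4.10$ | $5.65$ | $6.67$ | $11.44$ |

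The inequality $\kappa_5>3$ needs no decimal evaluation, since $9k_5=2u+24+15/u+20/u^2>24+2\sqrt{30}$.

**Theorem 2.** *If $\mathcal L'\mathcal L'''\le\kappa_d\,\mathcal L''^2$ on the electric branch, then $K$ is strictly increasing. In particular, for $d\ge5$ the phase diagram is van der Waals at every charge.*

*Proof.* The hypothesis gives $4\mathcal F^2\mathcal L'''/\mathcal L'\le\kappa_du^2$. By (10), $\Delta\ge0$, and equality is possible only when $u$ is the minimizer of $k_d$. If $\Delta$ vanished on an interval, $s$ would be constant there. Then (8) would give $\Delta=(s+A)(s+B)>0$, a contradiction. ∎

## III. Triple points

Failure of monotonicity of $K$ produces extra inflection points, but these could lie on metastable branches. In this section we show that it always changes the equilibrium phase diagram. The argument is a common-tangent construction of the kind used in the theory of Chebyshev systems [15].

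Call a radius $y_0>0$ *critical* if, for some $(c,t,p)$, it is a minimizer with $G''(y_0)=0$. Call it *intermediate* if, for some $(c,t,p)$, it is a minimizer together with two others $y_1<y_0<y_3$. By Lemma 1, such parameters are automatically physical.

**Lemma 2.** *Every $y_0>0$ is critical or intermediate. The parameters that make $y_0$ intermediate are unique. If $G''(y_0)>0$ for these parameters, then $y_0$ is not critical.*

*Proof.* Impose $G'(y_0)=0$. This fixes $c$ and leaves $p$ and $\xi=py_0-t$ free. Equation (6) becomes

$$
G'(w)=w^{n-2}(w-y_0)\Big[\xi+pw+\frac{W(y_0)-W(w)}{w-y_0}\Big].
$$

For $y\ne y_0$ let $\nu(y)=\int_{y_0}^yw^{n-2}(w-y_0)\,dw>0$. Integration gives

$$
G(y)-G(y_0)=\nu(y)\,[\,\xi+p\,\varphi(y)+f(y)\,]. \tag{12}
$$

Here $\varphi$ and $f$ are the averages of $w$ and of $[W(y_0)-W(w)]/(w-y_0)$ over the interval between $y_0$ and $y$, with weight $w^{n-2}|w-y_0|$. Both extend continuously to $y_0$, where $\varphi=y_0$ and the bracket in (12) equals $y_0^{2-n}G''(y_0)$.

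Since $\varphi'=\nu'(y-\varphi)/\nu>0$, the function $\varphi$ increases from $\varphi(0)>0$ to $\infty$. We may therefore regard $f$ as a function of $\varphi$. It is positive and continuous, with the value $+\infty$ allowed at $\varphi(0)$, and it tends to $0$ at infinity.

By (12), $y_0$ is a minimizer exactly when the line $\ell(\varphi)=-\xi-p\varphi$ lies on or below the graph of $f$. Points of contact away from $y_0$ are the other minimizers, and contact at $y_0$ means $G''(y_0)=0$.

Among such lines choose one with $\ell(y_0)$ maximal, that is, a supporting line of the convex envelope of $f$. If it touches the graph at $y_0$, then $y_0$ is critical. Suppose it does not.

For small $\epsilon>0$ the line $\epsilon(2y_0-\varphi)$ lies below $f$, so $\ell(y_0)>0$. As $f\to0$, this forces $p>0$, and $f-\ell$ grows linearly at infinity. If there were no contact to the right of $y_0$, we could add $\epsilon(\varphi-y_0+\eta)$ to $\ell$ for suitably small $\eta,\epsilon>0$, and so increase $\ell(y_0)$. If there were none to the left, we could add $\epsilon(y_0+\eta-\varphi)$. Hence there is contact on both sides, and $y_0$ is intermediate.

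Finally, if a line below the graph touches it on both sides of $y_0$, every other such line is strictly lower at $y_0$. This proves the last two statements. ∎

**Theorem 3.** *Triple points are absent at all charges if and only if $K$ is strictly increasing. If $\Delta<0$ at some field strength, a triple point exists for every charge in an open interval.*

*Proof.* One direction is Theorem 1. Suppose $K$ is nondecreasing but constant on an interval. Take $c$ equal to that constant, $t=\max t_s$, and $p$ equal to the value of $\Pi$ on the interval. Then $\Pi$ is nondecreasing, and the whole interval consists of minimizers.

It remains to treat $K'(1/y_2)<0$ for some $y_2$. By Lemmas 1 and 2, $y_2$ is intermediate for some $(c_0,t_0,p_0)$, with minimizers $y_1<y_2<y_3$ and $G''(y_2)>0$. In particular it is an isolated minimizer.

Choose disjoint compact intervals $J_i\ni y_i$ whose interiors, relative to $[0,\infty)$, cover all minimizers. For nearby parameters the minimizers remain in these intervals. Put $g_i=\min_{J_i}G$ and $\Gamma=(g_2-g_1,\,g_3-g_2)$. A zero of $\Gamma$ is a triple point.

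At $c=c_0$, a change $(\delta t,\delta p)\neq0$ adds $\psi=-\delta t\,y^n/n+\delta p\,y^{n+1}/(n+1)$ to $G$. The change of $g_i$ lies in the interval $\psi(J_i)$, and so does any convex combination of it with $\psi(y_i)$. Now $\psi$ cannot take one value at three points, because $\psi'$ has at most one positive zero.

Therefore, on a small circle in the $(\delta t,\delta p)$ plane, $\Gamma$ is homotopic through nonvanishing maps to the invertible linear map $(\psi(y_2)-\psi(y_1),\,\psi(y_3)-\psi(y_2))$. Its winding number is $\pm1$. This persists for $c$ near $c_0$, so $\Gamma$ has a zero inside the circle for each such $c$. ∎

**Corollary.** *If a theory has no triple point in dimension $d$, its phase diagram is van der Waals at every charge in every higher dimension.*

*Proof.* By Theorem 3, $\Delta\ge0$ in dimension $d$. In (8), $s(D)$ does not depend on $n$, while $A$ and $B$ increase with $n$. So $\Delta>0$ in higher dimensions, and Theorem 1 applies. ∎

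When $K$ decreases on only one interval, we can say much more.

**Theorem 4.** *Suppose that $K'$ has exactly two zeros in Case I, or exactly one in Case II, and that they are simple. Then there are $0<c_-<c_+$ with the following properties.*

1. *A triple point exists if and only if $c_-<c<c_+$. It is unique, exactly three phases coexist there, and its pressure increases with $c$.*
2. *In Case I the three phases are black holes. There are two stable critical points for $c_-\le c\le c_+$, and one otherwise.*
3. *In Case II, $c_-=E_\infty$ and one of the three phases is the point charge. There is one stable critical point for $c\le c_+$, and none otherwise.*

*Proof.* **Step 1: triple points are nondegenerate.** Since $\Pi'''=2K'$, Rolle's theorem allows $G'$ at most five positive zeros in Case I and four in Case II, counted with multiplicity. Three minimizers $y_1<y_2<y_3$ require five zeros if $y_1>0$, and four if $y_1=0$. So at a triple point there are exactly three minimizers and all the zeros are simple. In Case II, $y_1=0$.

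Moreover, $K=c$ has at least two solutions. Hence $c$ does not exceed the local maximum of $K$. In Case II it also follows that $c>E_\infty$, so $G'(0)>0$.

By Lemma 2, the set $\Omega$ of intermediate radii is now exactly the complement of the set of critical radii. By Lemma 1 it contains the interval $I$ of radii on which $K'<0$.

**Step 2: monotonicity.** Linearize the conditions $G(y_1)=G(y_2)=G(y_3)$ in $(c,t,p)$. They state that the variation $\delta G$ takes the same value at the three radii. By Rolle's theorem,

$$
\delta G'=y^{n-2}(\delta c-\delta t\,y+\delta p\,y^2)=\delta p\;y^{n-2}(y-\zeta_1)(y-\zeta_2),
$$

with $y_1<\zeta_1<y_2<\zeta_2<y_3$. For a nonzero solution, $\delta c$, $\delta t$ and $\delta p$ are therefore nonzero and have the same sign. By the implicit function theorem, the triple point continues as a smooth curve parametrized by $c$.

From $G''(y_i)\,\delta y_i=-\delta G'(y_i)$, we see that $y_2$ increases with $c$, while $y_3$ and, in Case I, $y_1$ decrease. Thus $\Omega$ is open. By the uniqueness in Lemma 2, $c,t,p,y_1,y_3$ are monotonic functions of $y_2$ on each component $(y_-,y_+)$ of $\Omega$.

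**Step 3: the ends of a component.** We have $y_+<\infty$, because $y_2<y_3$ and $y_3$ decreases. The derivative $\Pi'$ vanishes at some $x<1/y_2$, so (9) gives $t\le2c/y_2$. Also $p=\Pi(1/y_2)$. Hence the parameters are bounded as $y_2\to y_+$. As $y_2\to y_-$ they are positive and decreasing. So they converge at both ends; call the limits of $c$ at these ends $c_\pm$. Finite limits of minimizers are minimizers.

At the upper end, $y_3$ must tend to $y_+$, since otherwise $y_+$ would belong to $\Omega$. The merging minima give $G''(y_+)=0$, so $K(1/y_+)=c_+$.

At the lower end, suppose that $y_1$ and $y_2$ have different limits. By Lemma 1 the limiting pressure is positive, so $y_3$ stays bounded. Then $y_-\in\Omega$, which is false. Hence $y_1$ and $y_2$ merge.

In Case II this means $y_-=0$, so $\Omega$ has only one component. Moreover, $c=W(y_2)+ty_2-py_2^2\to E_\infty$.

In Case I, $y_1$ increases as $y_2$ decreases, so $y_->0$ and

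$$
K(1/y_-)=c_-<c_+=K(1/y_+).
$$

Thus $K'<0$ somewhere in the component, which must then contain $I$. Again there is only one component. This proves statement 1.

**Step 4: critical points.** The critical radii are those outside $\Omega\supset I$, and each occurs at $c=K(1/y)$. On $y\ge y_+$ this takes every value in $(0,c_+]$ exactly once. In Case I, on $y\le y_-$ it takes every value in $[c_-,\infty)$ exactly once. This proves statements 2 and 3. ∎

## IV. Discussion of the phase diagrams

The theories of constant index $\kappa$ are the generalized Born–Infeld models [16],

$$
\mathcal L=\frac{2b^2}{\kappa-2}\left[1-\Big(1+\frac{(\kappa-1)\mathcal F}{2b^2}\Big)^{\frac{\kappa-2}{\kappa-1}}\right],\qquad u=\frac{2E^2}{b^2-(\kappa-1)E^2}. \tag{13}
$$

The limits $\kappa=1$ and $\kappa=2$ are the two models (1), with $b^2=\beta^2/2$ and $b^2=4\beta^2$ respectively. All these theories are admissible. For $\kappa\le1$, $E_\infty=\infty$. For $\kappa>1$, $E_\infty=b/\sqrt{\kappa-1}$, and $u$ increases from $0$ to $\infty$ with positive derivative.

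**Theorem 5.** *The theories (13) have the following phase structure. Here $0<q_1<q_2$ depend on $d$, $\kappa$ and $b$.*

| Dimension | Index | Stable critical points | Triple points |
|---|---|---|---|
| $d\ge5$ | $\kappa\le\kappa_d$ | one; van der Waals for all $q$ | none |
| $d\ge5$ | $\kappa>\kappa_d$ | two for $q_1\le q\le q_2$, otherwise one | one, of three black holes, exactly for $q_1<q<q_2$ |
| $d=4$ | $\kappa\le1$ | one; van der Waals for all $q$ | none |
| $d=4$ | $1<\kappa\le\frac32$ | one (van der Waals) for $q>1/(2E_\infty)$, otherwise none | none |
| $d=4$ | $\kappa>\frac32$ | one for $q\ge q_1$, otherwise none | one, of the point charge and two black holes, exactly for $q_1<q<q_2=1/(2E_\infty)$ |

*In particular, the constant $\kappa_d$ in Theorem 2 cannot be increased in any dimension.*

*Proof.* For $\kappa\le\kappa_d$, apply Theorems 1 and 2. For $\kappa>\kappa_d$, equation (10) reads $\Delta=s^3u^2[k_d(u)-\kappa]$. For $d\ge5$ this has exactly two simple zeros, by strict convexity of $k_d$. For $d=4$ it has one simple zero, at $u^2=3/(2\kappa-3)$. Apply Theorem 4, noting that $c=1/(2q)$ in $d=4$. ∎

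Since $\kappa_5>3$, the exponential, logarithmic and Born–Infeld black holes are van der Waals for every $d\ge5$, every charge and every coupling. This proves the behavior reported in [4] and contains the Born–Infeld result of [8].

The behavior is not, however, common to all Born–Infeld type theories. If $\kappa_{d_*}<\kappa\le\kappa_{d_*+1}$, triple points occur exactly in dimensions $4,\dots,d_*$, so every integer $d_*\ge4$ is realized. For example, replace the Born–Infeld square root by the power $3/4$, which gives $\kappa=5$. Then three black holes coexist in $d=5$, and the diagram is van der Waals for $d\ge6$. With the power $11/12$, which gives $\kappa=13$, triple points occur in every dimension.

In four dimensions the two models (1) differ from each other. The exponential model is van der Waals at every charge, whereas the logarithmic model belongs to the last row of the table. For it, $K=E(1+2s)$ has its maximum $2\beta\sqrt{6\sqrt3-9}$ at $u=\sqrt3$. There are thus two solutions of the inflection conditions precisely when

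$$
1<\frac1{4\beta q}<\sqrt{6\sqrt3-9}.
$$

The second solution was reported to be absent in [17]. It exists, but it is never stable, because $K'<0$ there.

The criterion applies just as directly when the index is not constant. For $\mathcal L=-\mathcal F+\alpha(-\mathcal F)^N$, with $\alpha>0$ and an integer $N\ge2$, one finds $E\,du/dE=u(2N-2-u)$ with $0<u<2N-2$. In $d=4$ this gives

$$
\Delta=\tfrac12s^3\,[\,3u^2-4(N-2)u+3\,].
$$

The bracket is positive for $N\le3$. For $N\ge4$ it has two simple roots in the allowed range. By Theorems 1 and 4, this single-coupling theory has triple points of three black holes if and only if $N\ge4$.

## V. Critical values through the heat capacity

From the equation of state, $C_{Q,P}=nSt/\Pi'(x)$. Its poles lie on the curve $t=t_s(x)$, $p=p_s(x)$, where

$$
p_s=cx^2-xh'+h,\qquad p_s'=2x(c-K).
$$

Reference [4] proposed locating critical points as the maxima of $p_s$. Under the hypothesis of Theorem 1 this gives exactly the stable critical point. In general a maximum is a stable critical point only if its radius is critical in the sense of Section III.

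Solving $K=c$ gives the critical values in closed parametric form, with the horizon field $D$ as parameter:

$$
r_c^2=\frac{n-1}{2DE\,(n-1+ns)},\qquad q=Dr_c^n,
$$

$$
T_c=\frac{r_c\,DE\,(n-2+ns)}\pi,\qquad P_c=\frac{nDE\,(n-3+ns)+2H}{8\pi}. \tag{14}
$$

We use the specific volume $v=4r_+/n$ and put $\rho_c=P_cv_c/T_c$.

**Theorem 6.** *Let $d\ge5$, and fix $q$.*

1. *For every theory (13) with $\kappa\le\kappa_d$, $r_c$ increases strictly with $b$, while $T_c$ and $P_c$ decrease strictly. They approach the Maxwell values as $b\to\infty$.*
2. *For both models (1), $\rho_c$ tends to $(n-1)/(2n)$ as $\beta\to0$ and to $(2n-1)/(4n)$ as $\beta\to\infty$. In the exponential model it is strictly increasing in $\beta$. In the logarithmic model it first decreases and then increases, with exactly one minimum.*

*Proof.* For (13), $H=b^2H_1(D/b)$ with $H_1$ independent of $b$, and $\dot s<0$. At fixed $D$,

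$$
b\,\partial_bE=E(1-s),\qquad b\,\partial_bs=-\dot s,\qquad b\,\partial_bH=2H-DE .
$$

By (7), $K$ increases with $b$, so $x_c$ decreases. Because $s$ is decreasing, $E(D')\le E(D)(D'/D)^{s(D)}$ for $D'<D$. Hence $H\le DE/(1+s)$, and

$$
b\,\partial_bt_s=-nx^{n-1}E(1-s)<0,\qquad b\,\partial_bp_s\le DE(1-s)\Big(\frac1{1+s}-n\Big)<0 .
$$

Since $t_c=\max t_s$ and $p_c=\max p_s$, both decrease. As $b\to\infty$, $h$ and its derivatives converge locally uniformly to those of Maxwell theory. This proves statement 1. It also shows that $D/\beta$ at the critical point decreases from $\infty$ to $0$ as $\beta$ grows.

For statement 2, put $X=nDE-2H$, so that $\dot X=DE(n-2+ns)>0$. Equation (14) gives

$$
\rho_c=\frac12-\frac1{2nY},\qquad Y=\frac{\dot X}X,\qquad \dot Y=Y(\lambda-Y),\qquad \lambda=\frac{\ddot X}{\dot X}=1+s+\frac{\dot s}{s+B}.
$$

The function $Y$ depends only on $D/\beta$. It is the average of $\lambda$ over smaller fields, with weight $dX$. Thus $Y\to2$ at weak field and $Y\to1$ at strong field, which gives the two limits. Also, $Y>\lambda$, and so $\dot Y<0$, as long as $\lambda$ has been strictly decreasing.

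In the exponential model $\dot s=-2s^2(1-s)$, and

$$
(s+B)^2\frac{d\lambda}{ds}=(s-B)^2+4s^3+(6B-2)s^2>0,
$$

because $B\ge1/3$. So $\lambda$ and $Y$ decrease for all $D$, and $\rho_c$ increases with $\beta$.

In the logarithmic model $\dot s=-s(1-s^2)$, and

$$
(s+B)^2\frac{d\lambda}{ds}=2s^3+(3B+1)s^2+2Bs-B(1-B).
$$

This has exactly one root in $(0,1)$, so $\lambda$ first decreases and then increases with $D$. In the second range, $Y-\lambda$ has derivative $-\dot\lambda<0$ at any zero, so it vanishes at most once.

It does vanish. Indeed, $Y<1$ is equivalent to $2nDEs<\mathcal L$. This holds at large $D$, because $DEs\le2\beta^2$ while $\mathcal L\to\infty$. Since $Y\to1$, the function $Y$ cannot be decreasing throughout. ∎

The tables of [4] list $P_cr_c/T_c=n\rho_c/4$, whose limit as $\beta\to0$ is $(n-1)/8$. Their entries at $\beta=0.1$ are $0.2454$ for $d=5$ and $0.4987$ for $d=7$. These already lie below the limits $1/4$ and $1/2$, in agreement with statement 2.

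## VI. Conclusions

For every admissible nonlinear electrodynamics and every $d\ge4$, triple points are absent exactly when the function (7) is strictly increasing. For $d\ge5$ this is equivalent to having the van der Waals phase diagram at every charge, and once it holds in one dimension it holds in all higher ones.

The bound $\mathcal L'\mathcal L'''\le\kappa_d\mathcal L''^2$ guarantees this property and is optimal. For $d\ge5$, the exponential, logarithmic and Born–Infeld theories satisfy it. The members of the same family beyond the bound have one line of triple points. Of the four monotonicity statements in $\beta$ made in [4], those for $r_c$, $T_c$ and $P_c$ hold in all $d\ge5$. The one for $P_cv_c/T_c$ holds for the exponential model and fails for the logarithmic model at small $\beta$.

Stability here means global minimization of the Gibbs function among static, spherically symmetric states of fixed charge. We have not addressed dynamical stability, rotation or the fixed-potential ensemble. In the last two settings the parameters no longer enter linearly as in (4), so Lemma 2 would need a replacement.

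## References

[1] D. Kastor, S. Ray and J. Traschen, Class. Quantum Grav. **26**, 195011 (2009).

[2] A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D **60**, 064018 (1999).

[3] D. Kubizňák and R. B. Mann, JHEP **07**, 033 (2012).

[4] S. H. Hendi, S. Panahiyan and B. Eslam Panah, arXiv:1410.0352.

[5] S. H. Hendi, JHEP **03**, 065 (2012).

[6] H. H. Soleng, Phys. Rev. D **52**, 6178 (1995).

[7] S. Gunasekaran, D. Kubizňák and R. B. Mann, JHEP **11**, 110 (2012).

[8] D. C. Zou, S. J. Zhang and B. Wang, Phys. Rev. D **89**, 044002 (2014).

[9] P. Wang, H. Wu and H. Yang, arXiv:1808.04506.

[10] M. S. Ali, H. El Moumni, J. Khalloufi and K. Masmar, arXiv:2303.11711.

[11] M. Tavakoli, J. Wu and R. B. Mann, arXiv:2207.03505.

[12] J. G. Russo and P. K. Townsend, JHEP **09**, 133 (2026), arXiv:2601.07789.

[13] A. Guzmán, arXiv:2612.25614.

[14] G. Boillat, J. Math. Phys. **11**, 941 (1970); J. McCarthy and Ö. Sarıoğlu, arXiv:math-ph/9902004.

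[15] S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics* (Interscience, New York, 1966).

[16] P. Gaete and J. Helayël-Neto, Eur. Phys. J. C **74**, 3182 (2014); S. I. Kruglov, Mod. Phys. Lett. A **32**, 1750201 (2017).

[17] Z. Dayyani, A. Sheykhi, M. H. Dehghani and S. Hajkhalili, arXiv:1709.06875.
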